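# Convergence of Koopman Mode Expansions under Weak Damping and Internal Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a stable nonresonant equilibrium, the state of a nonlinear oscillator has a unique expansion in products of Koopman eigenfunctions. This study determines where that expansion converges for $n$ coupled Duffing-type oscillators with damping $\varepsilon\to0$. For rationally independent frequencies, the squared radius of convergence is asymptotic to $\varepsilon\log(1/\varepsilon)/b$, where $b$ is given explicitly by the nonlinear frequency shifts and the damping rates. On each nonlinear normal mode, and in generic multimodal directions, a Lambert function gives the squared radius with error $o(\varepsilon)$. A $1{:}3$ internal resonance generically removes the logarithm: the squared radius of the lower mode is then asymptotic to a constant multiple of $\varepsilon$.

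## 1 Introduction

Shaw and Pierre [1] defined the nonlinear normal modes (NNMs) of a damped system as invariant manifolds tangent to the linear modal planes. Cirillo *et al.* [2] identified these manifolds with zero level sets of Koopman eigenfunctions and parameterized them by a power series whose coefficients are the Koopman modes. Das, Bajaj and Gupta [3] addressed the uniqueness of this expansion through the linear independence of products of eigenfunctions. They also examined numerically how damping and internal resonance affect a truncated expansion for two coupled Duffing oscillators.

Uniqueness does not tell us at which amplitudes the expansion represents the motion. That is decided by its radius of convergence $R$. The present study has two objectives: to find the dependence of $R$ on weak damping, including the constants, and to find how internal resonance changes it. For the oscillator $\ddot q+2\varepsilon\dot q+q+\alpha q^3=0$, for example, we obtain
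$$R^2=\frac{2\varepsilon}{3|\alpha|}\,W\!\left(\frac{12}{\varepsilon}\right)+o(\varepsilon),$$
where $W$ is the Lambert function, the inverse of $x\mapsto xe^x$.

Sec. 2 reviews earlier work. Sec. 3 defines the expansion, and Sec. 4 constructs an approximation to it. The nonresonant law is proved in Sec. 5 (Theorem 1) and the resonant law in Sec. 6 (Theorem 2). Sec. 7 applies both to Duffing oscillators, and Sec. 8 collects the conclusions.

## 2 Review on Koopman mode expansions

Existence and uniqueness are well understood. Poincaré's theorem gives a local analytic linearization of an analytic vector field at a nonresonant sink [4]. Lan and Mezić [5] extended linearizations to the basin of attraction, and Mezić [6] developed the associated spectral expansions. Kvalheim and Revzen [7] proved existence and uniqueness of principal eigenfunctions in finite smoothness. Resonant eigenvalues have recently been treated by logarithmic expansions [8].

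The expansion can diverge where the eigenfunctions remain well defined. This was anticipated in [2] and demonstrated by Page and Kerswell [9]. Quantitative results give sufficient conditions, such as the lower bounds of Fauvet, Menous and Sauzin [10] on the radius of linearization, and the criteria for the related Carleman expansion [11,12]. For a cubic nonlinearity, an estimate based on the smallest denominator gives $R^2\ge c\varepsilon$. We show that this order is not sharp without resonance, and that it is generically sharp at a $1{:}3$ resonance. We know of no earlier sharp asymptotics for $R$ in this limit.

The size of the manifold itself is a different matter. De la Llave and Kogelbauer [13] showed, under nondegeneracy conditions, that two-dimensional spectral submanifolds [14] keep a fixed size as $\varepsilon\to0$. Their reduced dynamics is nonlinear, whereas the Koopman parameterization makes it linear.

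Three ideas below are borrowed. Correcting a high-order approximation by a contraction follows [13]. Lemma 1 is a holomorphic analogue of the Keller–Osserman bound [15]. Locating singularities from a resummed leading-order function is in the spirit of Costin and Costin [16].

## 3 Koopman modes of weakly damped oscillators

### 3.1 The system

In modal coordinates $q\in\mathbb R^n$, consider
$$\ddot q+2\varepsilon\Gamma\dot q+\Omega^2q+\nabla V(q)=0,\qquad \Omega=\operatorname{diag}\big(\omega_j+\varepsilon\Delta_j+O(\varepsilon^2)\big).\tag{1}$$
The $\omega_j$ are positive and distinct, $\sigma_j=\Gamma_{jj}>0$, and $V$ is a real homogeneous quartic. The coefficients may depend analytically on $\varepsilon$. All constants derived from $\Gamma$ and $V$ are evaluated at $\varepsilon=0$. We assume throughout that
$$\nabla V(q)\ne0\quad\text{for all }q\in\mathbb C^n\setminus\{0\}.\tag{2}$$
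This holds for a generic quartic, and for every chain grounded at one end whose cubic spring constants are all nonzero.

Write Eq. (1) as $\dot x=f_\varepsilon(x)$ with $x=(q,\dot q)$, and denote its flow by $\Phi^t$. The eigenvalues at the origin are
$$\lambda_j=i\omega_j+\varepsilon(i\Delta_j-\sigma_j)+O(\varepsilon^2),\qquad \lambda_{-j}=\overline{\lambda_j}.$$
Put $\omega_{-j}=-\omega_j$ and $\Lambda=\operatorname{diag}(\lambda_{\pm1},\dots,\lambda_{\pm n})$. Normalize the eigenvectors $v_{\pm j}$ to have $q_j$-component $1$.

The nonlinear frequency shifts are described by the fourth derivatives of $V$:
$$B_{jj}=\frac{V_{jjjj}}{4\omega_j},\qquad B_{jl}=\frac{V_{jjll}}{2\omega_j}\ \ (l\neq j),\qquad B_{-j,l}=-B_{jl}.$$

We use maximum norms and write $L=\log(1/\varepsilon)$. Constants $C,c>0$ do not depend on $\varepsilon$. Every estimate is asserted for $\varepsilon$ small, depending on the quantities fixed before it.

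### 3.2 The expansion and its radius

The Koopman mode expansion is the power series
$$X(\xi)=\sum_{j=\pm1,\dots,\pm n}v_j\xi_j+\sum_{|k|\ge2}v_k\xi^k$$
that solves
$$\mathcal DX=f_\varepsilon(X),\qquad \mathcal D=\sum_j\lambda_j\xi_j\partial_{\xi_j}.\tag{3}$$
Thus $X(e^{\Lambda t}\xi)$ solves Eq. (1), and the components of $X^{-1}$ are the principal Koopman eigenfunctions. If $k\cdot\lambda\neq\lambda_j$ for all $j$ and all $|k|\ge2$, Eq. (3) determines the modes $v_k$ recursively. The series then converges near $0$ by Poincaré's theorem.

Fix a nonzero vector $u\in[0,\infty)^n$ of relative modal amplitudes, and let $S=\{j:u_j>0\}$. Define
$$\mathcal P(r)=\{\xi:\ |\xi_{\pm j}|<ru_j\ (j\in S),\quad \xi_{\pm j}=0\ (j\notin S)\}.$$
The **radius** $R(\varepsilon,u)$ is the supremum of the $r$ for which the series converges absolutely on $\mathcal P(r)$. Equivalently, $X$ extends holomorphically to $\mathcal P(r)$. A positive vector $u$ gives the full expansion, and the unit vector $u=e_j$ gives the $j$th NNM.

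On an NNM, real motions have $\xi_{-j}=\overline{\xi_j}$. On the circle $|\xi_j|=r$, the Fourier coefficients of the terms of degree $p$ are $v_kr^p$. Hence for $r>R$ the truncated expansions are unbounded on this circle of real states.

### 3.3 A bound in complex time

**Lemma 1.** *If a solution of Eq. (1) is holomorphic in the disc $|t|<d\le1$, then $|x(0)|\le C/d^2$, uniformly for small $\varepsilon\ge0$.*

*Proof.* By shrinking the disc, assume holomorphy on its closure. Let $m=\max(d-|t|)|q(t)|$ be attained at $t_0$, and put $\delta=d-|t_0|$. Then $|q|\le2m/\delta$ on $|t-t_0|\le\delta/2$.

Cauchy's estimates and Eq. (1) give $|\nabla V(q(t_0))|\le Cm/\delta^3$. By Eq. (2) and homogeneity, the left side is at least $cm^3/\delta^3$. Hence $m\le C$. One more Cauchy estimate bounds $\dot q(0)$. ∎

We also use Hadamard's three-circles theorem. Applied on complex lines through $0$, it shows that $\log\sup_{\mathcal P(r)}|F|$ is convex in $\log r$ for holomorphic $F$.

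## 4 Nonlinear coordinate transformation

### 4.1 Normal form

Let $\langle V\rangle$ be the sum of the monomials $z^k$ with $k\cdot\omega=0$ in $V(z_1+z_{-1},\dots,z_n+z_{-n})$.

**Lemma 2.** *For each $N\ge5$ there is an odd polynomial change of variables $x=T(z)=\sum v_jz_j+O(|z|^3)$, analytic in $\varepsilon$, that transforms Eq. (1) into*
$$\dot z=Z(z)+O(|z|^{N+1}),\qquad Z=Z^0+\varepsilon Z^1,\tag{4}$$
*uniformly in $\varepsilon$ near $z=0$. The polynomial field $Z$ has linear part $\Lambda$, and $Z_j$ contains only monomials with $k\cdot\omega=\omega_j$. The coefficients of $Z^1$ are bounded, and*
$$Z^0_j=\frac{i}{2\omega_j}\frac{\partial\mathcal H}{\partial z_{-j}},\qquad \mathcal H=2\sum_{j>0}\omega_j^2z_jz_{-j}+\langle V\rangle+O(|z|^6),$$
*where $\mathcal H$ contains only monomials with $k\cdot\omega=0$.*

*Proof.* At $\varepsilon=0$ this is the Birkhoff–Gustavson normal form [17]. Apply the same transformation for $\varepsilon>0$, and diagonalize the linear part by a map that is $O(\varepsilon)$-close to the identity. The nonresonant terms of degree at most $N$ now have coefficients $O(\varepsilon)$. Their denominators $k\cdot\lambda-\lambda_j$ are nonzero at $\varepsilon=0$, so they can be removed successively by maps that are $O(\varepsilon)$-close to the identity. Truncating the total transformation at degree $N$ changes only the remainder. ∎

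### 4.2 Approximation of the expansion without resonance

In this subsection and in Sec. 5, the $\omega_j$ are rationally independent. Then $X$ is well defined for small $\varepsilon>0$. Indeed, the real part of $k\cdot\lambda=\lambda_j$ bounds $|k|$ independently of $\varepsilon$. The imaginary part then forces $\xi^k$ to be $\xi_j$ times a product of factors $\xi_l\xi_{-l}$, and the real part excludes all such factors.

Put $J_l=z_lz_{-l}$ and $I_l=\xi_l\xi_{-l}$. Lemma 2 gives $Z_j=z_j(\lambda_j+p_j(J))$, where
$$p_j=i\sum_lB_{jl}J_l+O(\varepsilon|J|+|J|^2),\qquad p_j+p_{-j}=O(\varepsilon|J|).$$
The operator $\mathcal D$ multiplies $I^k$ by $2\sum k_l\operatorname{Re}\lambda_l$, which has modulus at least $c\varepsilon$ for $k\ne0$. A contraction in absolutely convergent series therefore solves
$$\mathcal Dh_l=(p_l+p_{-l})(I_1e^{h_1},\dots,I_ne^{h_n})$$
on a fixed polydisc, with $h=O(|I|)$.

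Set $\varphi_j=\mathcal D^{-1}p_j(Ie^h)$ and $\Psi_j=\xi_je^{\varphi_j(I)}$. Then $\varphi_l+\varphi_{-l}=h_l$, so $\mathcal D\Psi=Z(\Psi)$. Moreover,
$$\varphi_j=-i\sum_l\frac{B_{jl}I_l}{2\varepsilon\sigma_l}+O\big(|I|+|I|^2/\varepsilon\big).$$
Consequently, when $|I|=O(\varepsilon L)$,
$$\Psi_j=\zeta_j\big(1+O(\varepsilon L^2)\big),\qquad \zeta_j(\xi):=\xi_j\exp\Big(-i\sum_l\frac{B_{jl}I_l}{2\varepsilon\sigma_l}\Big).\tag{5}$$

For $A,\kappa>0$ define
$$U(A,\kappa)=\Big\{\xi:\ |\xi|<1,\ \ |I|<A\varepsilon L,\ \ \sup_{t\ge0}|\zeta(e^{\Lambda t}\xi)|<\varepsilon^\kappa\Big\}.$$
This set is open and forward invariant under $e^{\Lambda t}$. It is connected because every orbit tends to its interior point $0$.

**Lemma 3.** *The function $X$ continues holomorphically to $U(A,\kappa)$. For every $M$ and all sufficiently large $N$, it satisfies $|X-T\circ\Psi|\le\varepsilon^M$ there.*

*Proof.* Consider $|\eta|\le2$ with $|I(\eta)|\le2A\varepsilon L$. There $|\varphi|\le CL$, and the inverse of $\Psi$ has the form $\eta_j=z_je^{-\varphi_j(I(J))}$. Hence $|\Psi(\eta)|/|\eta|$, the first two derivatives of $\Psi$, and the inverse of its Jacobian are all bounded by $\varepsilon^{-c}$. The exponent $c$ does not depend on $N$.

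Let $a$ and $a'$ be the smallest and largest of the numbers $-\operatorname{Re}\lambda_j$. Fix an integer $K\ge2$ with $Ka\ge a'+\varepsilon$, and fix $M'>M+c+\kappa+2$.

The substitution $z=\Psi(\eta)$ turns Eq. (4) into $\dot\eta=\Lambda\eta+G(\eta)$. On the $\varepsilon^{M'}$-neighbourhood of $U(A,\kappa)$ we have $|\Psi|\le2\varepsilon^\kappa$. Thus, with $c'$ independent of $N$ and with $N$ large,
$$|G|+|G'|\le\varepsilon^{-c'}|\Psi|^N\le\varepsilon^{-c'-cK}(2\varepsilon^\kappa)^{N-K}|\eta|^K\le\varepsilon^{M'+2}|\eta|^K.$$

For $\xi\in U(A,\kappa)$, consider
$$w(t)=-\int_t^\infty e^{\Lambda(t-s)}G\big(e^{\Lambda s}\xi+w(s)\big)\,ds$$
in the ball $\sup_{t\ge0}e^{Kat}|w(t)|\le\varepsilon^{M'}$. Since $|e^{\Lambda s}\xi+w(s)|\le2e^{-as}$, the right side has norm and Lipschitz constant $O(\varepsilon^{M'+1})$. There is therefore a unique fixed point. It is holomorphic in $\xi$ and is $O(|\xi|^K)$.

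Uniqueness gives $w(t;\xi)=w(0;e^{\Lambda t}\xi)$. So $T(\Psi(\xi+w(0;\xi)))$ solves Eq. (3) with the prescribed linear part, and it continues $X$. It differs from $T\circ\Psi$ by $O(\varepsilon^{M'-c})$. ∎

## 5 Domain of convergence without internal resonance

One quantity from the undamped system is needed. Let
$$Y_j(w)=\sum_{m\ge1}y_{j,m}w^m,\qquad i\omega_jwY_j'=f_0(Y_j),\qquad y_{j,1}=v_j|_{\varepsilon=0}.\tag{6}$$
For $m\ge2$ the denominators $m\omega_j-\omega_l$ are bounded away from zero. The series therefore has a positive radius of convergence $\rho_j$.

This radius is finite. Otherwise $Y_j(e^{i\omega_jt})$ would be a nonconstant entire solution, which Lemma 1 and Liouville's theorem exclude. The series $Y_{-j}$ has the conjugate coefficients and the same radius.

On the $z_j$-axis, $Z^0$ reduces to $\dot z_j=i\omega_jz_j$. Hence
$$T(we_j)|_{\varepsilon=0}=Y_j(w)+O(w^{N+1}).\tag{7}$$

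**Theorem 1.** *Let $\omega_1,\dots,\omega_n$ be rationally independent. Put*
$$b_j=\sum_l\frac{|B_{jl}|u_l^2}{\sigma_l},\qquad b=\max_{j\in S}b_j,$$
*and suppose $b>0$. As $\varepsilon\to0$:*

*(a)* $\displaystyle R(\varepsilon,u)^2=\frac{1+o(1)}{b}\,\varepsilon\log\frac1\varepsilon.$

*(b) If exactly one $j\in S$ has $b_j=b$, as is always the case on an NNM, then*
$$R(\varepsilon,u)^2=\frac\varepsilon b\,W\!\left(\frac{b\rho_j^2}{u_j^2\,\varepsilon}\right)+o(\varepsilon).\tag{8}$$

In the variables $\pi_l=|\xi_l|^2/(\varepsilon L)$, part (a) says that the domain of the full expansion tends, along each ray, to the polytope
$$\sum_l|B_{jl}|\,\pi_l/\sigma_l<1,\qquad j=1,\dots,n.$$

*Proof.* The phases of the $I_l$ can be chosen independently, so Eq. (5) gives
$$\sup_{\mathcal P(r)}|\zeta_{\pm l}|=u_lr\exp\big(b_lr^2/(2\varepsilon)\big).\tag{9}$$

Fix $j\in S$ with $b_j=b$. For fixed $\rho>0$, define $r_\rho$ by
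$$u_jr_\rho e^\Theta=\rho,\qquad \Theta=br_\rho^2/(2\varepsilon).$$
Then $r_\rho^2=(\varepsilon/b)W(b\rho^2/(u_j^2\varepsilon))$ and $\Theta/L\to1/2$. Since $W(cx)-W(x)\to\log c$ as $x\to\infty$,
$$r_\rho^2-r_{\rho_j}^2=\frac{2\varepsilon}b\log\frac\rho{\rho_j}+o(\varepsilon).$$

It therefore suffices to prove three statements for small $\varepsilon$:

1. $R^2\ge(1-\delta)\varepsilon L/b$ for each fixed $\delta\in(0,1)$;
2. $R\le r_\rho$ for each $\rho>\rho_j$;
3. $R\ge r_\rho$ for each $\rho<\rho_j$, when $j$ is unique.

Throughout, $A$ is a sufficiently large constant.

**Step 1: the leading lower bound.** Let $r^2=(1-\delta)\varepsilon L/b$. Eq. (9) gives $|\zeta|<\varepsilon^{\delta/3}$ on the forward invariant set $\mathcal P(r)$. Hence $\mathcal P(r)\subset U(A,\delta/3)$, and Lemma 3 proves statement 1.

**Step 2: a uniform bound near the boundary.** Suppose $R>r:=r_\rho$ along a sequence $\varepsilon\to0$. Fix $\eta\in(0,1)$, and put $r_k=2^{-k\eta/L}r$ and $c_0=1/(8\max\omega_l)$.

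Consider the two polydiscs with radii
$$\tfrac12\,r\,u_{|l|}\,e^{\pm c_0L\omega_l},\qquad l=\pm1,\dots,\pm n.$$
On each of them $|I_l|\le r^2u_l^2/4$, so
$$|\zeta|\le Cr\,\varepsilon^{-1/8}e^{\Theta/4}=\varepsilon^{1/4-o(1)}.$$
These polydiscs, slightly enlarged, lie in $U(A,1/5)$. The same holds for $\mathcal P(r/2)$.

By Hölder's inequality, the set of radii at which a power series converges absolutely is logarithmically convex. Interpolate between $\mathcal P(r)$ and each of the two polydiscs, giving the latter weight $\eta/L$. Then interpolate between the two results. This shows absolute convergence at the radii
$$r_1u_{|l|}e^{s\omega_l}\qquad\text{for all }|s|\le c_0\eta.$$

For complex $|t|\le c_0\eta$ we have $|e^{\lambda_lt}|=e^{-\omega_l\operatorname{Im}t}(1+O(\varepsilon))$, and $1+O(\varepsilon)<r_1/r_2$. So for each $\xi\in\overline{\mathcal P(r_2)}$, the solution $X(e^{\Lambda t}\xi)$ is holomorphic in this time disc. Lemma 1 gives
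$$|X|\le M_0\quad\text{on }\overline{\mathcal P(r_2)},\tag{10}$$
where $M_0$ depends on $\eta$ but not on $\varepsilon$.

**Step 3: the upper bound.** Fix $m\ge1$. For a series $F$, let $F^{[m]}$ be the sum of its terms with $k_j-k_{-j}=m$ and $k_l=k_{-l}$ for all $l\ne\pm j$. This is a Fourier coefficient for the rotations $\xi_{\pm l}\mapsto e^{\pm i\theta_l}\xi_{\pm l}$. It therefore does not increase supremum norms on polydiscs.

The rotations commute with $\Psi$. For $N\ge m$, Eq. (7) then gives
$$(T\circ\Psi)^{[m]}=\Psi_j^m\big(y_{j,m}+O(\varepsilon L)\big)\quad\text{on }\mathcal P(r).$$

Put $F=X^{[m]}-(T\circ\Psi)^{[m]}$. By Eqs. (5), (9) and (10),
$$|F|\le C_m:=M_0+1+(2\rho)^m(|y_{j,m}|+1)\quad\text{on }\overline{\mathcal P(r_2)}.$$
By Lemma 3, $|F|\le\varepsilon^M$ on $\mathcal P(r/2)$ if $N$ is large. The three-circles theorem gives
$$|F|\le C_m\varepsilon^{M\eta/L}=C_me^{-M\eta}\quad\text{on }\overline{\mathcal P(r_3)}.$$
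Since $C_m$ does not depend on $M$ or $N$, we can choose $M$ to make this at most $1$.

Evaluate at a point of $\overline{\mathcal P(r_3)}$ where $|\zeta_j|$ is largest. There
$$|\zeta_j|=\rho\,2^{-3\eta/L}\exp\big(-\Theta(1-2^{-6\eta/L})\big)\longrightarrow8^{-\eta}\rho.$$
Letting $\varepsilon\to0$, we obtain
$$|y_{j,m}|\,(8^{-\eta}\rho)^m\le M_0+1.$$
The right side is independent of $m$, so $8^{-\eta}\rho\le\rho_j$. As $\eta$ is arbitrary, $\rho\le\rho_j$. This proves statement 2.

**Step 4: the sharp lower bound.** Let $j$ be unique, $\rho<\rho_j$ and $r=r_\rho$. By Eq. (9), there is $\kappa_0\in(0,1/6)$ such that $|\zeta_l|\le\varepsilon^{\kappa_0}$ on $\mathcal P(r)$ for all $l\ne\pm j$.

Put $\vartheta_l=B_{jl}\operatorname{Im}I_l/(2\varepsilon\sigma_l)$. Let $\vartheta^+$ and $\vartheta^-$ be the sums of the positive and negative parts of these numbers. On $\mathcal P(r)$,
$$\vartheta^++\vartheta^-\le\Theta,\qquad |\zeta_{\pm j}|\le u_jre^{\vartheta^\pm}.$$
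The open sets $\mathcal P_\pm=\mathcal P(r)\cap\{\vartheta^\mp<2\Theta/3\}$ thus cover $\mathcal P(r)$.

Forward time multiplies each $\vartheta_l$ by a number in $(0,1]$. Hence both sets and their intersection are forward invariant. They contain $0$, so they are connected. It suffices to continue $X$ to each of them, since the continuations then agree on the intersection.

On $\mathcal P_+$ we have $|\zeta_j|\le\rho$ and $|\zeta_l|\le\varepsilon^{\kappa_0}$ for every $l\neq j$, including $l=-j$. For small fixed $\kappa>0$, put
$$t_*=-i\kappa L/\omega_j,\qquad \xi'=e^{-\Lambda t_*}\xi.$$
This changes each $I_l$ by a factor $1+O(\varepsilon L)$. Therefore
$$\zeta_l(\xi')=\varepsilon^{\kappa\omega_l/\omega_j}\,\zeta_l(\xi)\big(1+O(\varepsilon L^2)\big).$$
The same relation holds along the forward orbit of $\xi$. So $\xi'\in U(A,\kappa/2)$ when $\kappa$ is small. Lemma 3 and Eq. (7), with $N$ large, give
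$$X(\xi')=Y_j\big(\varepsilon^\kappa\zeta_j(\xi)\big)+O(\varepsilon^{\kappa_0-C\kappa}).$$

Along the segment from $0$ to $t_*$, the undamped solution $Y_j(\varepsilon^\kappa\zeta_je^{i\omega_jt})$ stays in the compact set $Y_j(\{|w|\le\rho\})$. Near this set, $f_\varepsilon-f_0=O(\varepsilon)$, and $f_\varepsilon$ has a Lipschitz constant independent of $\kappa$ and $\varepsilon$. By Gronwall's inequality, the solution starting at $X(\xi')$ exists on the whole segment and stays within $O(\varepsilon^{\kappa_0-C'\kappa})$ of the undamped one, provided $\kappa<\kappa_0/C'$. Here $C'$ does not depend on $\kappa$.

Thus $\Phi^{t_*}(X(\xi'))$ is holomorphic on $\mathcal P_+$. It equals $X(\xi)$ near $0$. The set $\mathcal P_-$ is treated in the same way, using $-t_*$ and $Y_{-j}$. This proves statement 3. ∎

On an NNM, $br^2/(2\varepsilon)$ is, to leading order, the magnitude of the phase accumulated by the nonlinear frequency shift during the entire decay. Eq. (8) says that convergence ends when this phase reaches $\log(\rho_j/r)$.

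## 6 Systems with a 1:3 internal resonance

Let $n=2$, $\omega_2=3\omega_1$, $\Delta_1=0$ and $\Delta_2=\Delta$. We consider the lower NNM, $u=(1,0)$. Put
$$\gamma=V_{1112}/(36\omega_1).$$

In the variables $a_l=\varepsilon^{-1/2}e^{-i\omega_lt}z_l$ and the slow time $\tau=\varepsilon t$, Eq. (4) differs by $O(\varepsilon)$, on bounded sets and for real $t$, from the averaged system
$$\begin{aligned}
da_1/d\tau&=(-\sigma_1+i\varpi_1)a_1+9i\gamma\,a_{-1}^2a_2,\\
da_2/d\tau&=(-\sigma_2+i\Delta+i\varpi_2)a_2+i\gamma\,a_1^3,
\end{aligned}\tag{11}$$
together with the formally conjugate equations. In this section,
$$J_l=a_la_{-l},\qquad P=a_1^3a_{-2},\qquad Q=a_{-1}^3a_2,\qquad \varpi_l=B_{l1}J_1+B_{l2}J_2.$$
The four invariants $J_1,J_2,P,Q$ satisfy $PQ=J_1^3J_2$. They generate all polynomials invariant under $a_l\mapsto e^{i\omega_l\theta}a_l$.

Seek a solution $a_1=w_+\chi_1(s)$, $a_2=w_+^3\chi_2(s)$, where $w_\pm\propto e^{-\sigma_1\tau}$ and $s=w_+w_-$. Let a star denote conjugation of Taylor coefficients, so that $a_{-1}=w_-\chi_1^*$ and $a_{-2}=w_-^3\chi_2^*$. Then
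$$\begin{aligned}
-2\sigma_1s\chi_1'&=i\varpi_1\chi_1+9i\gamma s^2(\chi_1^*)^2\chi_2,\qquad \chi_1(0)=1,\\
-2\sigma_1s\chi_2'+(\sigma_2-3\sigma_1-i\Delta)\chi_2&=i\varpi_2\chi_2+i\gamma\chi_1^3,
\end{aligned}\tag{12}$$
with $J_1=s\chi_1\chi_1^*$ and $J_2=s^3\chi_2\chi_2^*$. If
$$\sigma_2-i\Delta\notin\{3\sigma_1,5\sigma_1,7\sigma_1,\dots\},\tag{13}$$
Eq. (12) has a unique power series solution. Denote its radius of convergence by $s_*$. It does not depend on $\varepsilon$.

**Theorem 2.** *Assume Eq. (13) and $\gamma\neq0$. Then*
$$\lim_{\varepsilon\to0}R(\varepsilon,e_1)^2/\varepsilon=s_*\in(0,\infty].$$
*If $\sigma_2<3\sigma_1$, then $s_*<\infty$. If $\sigma_2\ge3\sigma_1$, then $s_*<\infty$ for all but finitely many $\Delta$.*

*Proof.* Put $w_\pm=\xi_{\pm1}/\sqrt\varepsilon$.

**Step 1: a small bidisc.** For $k$ supported on the indices $\pm1$, with $|k|\ge2$, we have $|k\cdot\lambda-\lambda_l|\ge c\varepsilon$. For large $|k|$, this follows from the real part. Each remaining denominator is either nonzero at $\varepsilon=0$, or equals one of
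$$(|k|-1)\operatorname{Re}\lambda_1,\qquad \varepsilon(\sigma_2-|k|\sigma_1\mp i\Delta)+O(\varepsilon^2).$$
In the last case $|k|\ge3$ is odd, and Eq. (13) applies.

Let $z=T^{-1}\circ X$ and $a=z/\sqrt\varepsilon$. Eq. (3) becomes
$$a=w_+e_1+w_-e_{-1}+\varepsilon(\mathcal D-\Lambda)^{-1}\mathcal N(a),$$
where $\mathcal N$ is the cubic part of Eq. (11) plus $O(\varepsilon)$. The operator $\varepsilon(\mathcal D-\Lambda)^{-1}$ is uniformly bounded on absolutely convergent series of order at least two. The equation is therefore a contraction on a bidisc $|w_\pm|\le r_0$, with $r_0$ independent of $\varepsilon$ and $N$. In particular, $X=O(\sqrt\varepsilon)$ there.

Deleting the remainder in Eq. (4) changes the fixed point by $O(\varepsilon^{(N-2)/2})$. The new fixed point is *equivariant*: the rotation $w_\pm\mapsto e^{\pm i\omega_1\theta}w_\pm$ multiplies $a_l$ by $e^{i\omega_l\theta}$. As $\varepsilon\to0$, its coefficients tend to those given by Eq. (12). After decreasing $r_0$, the convergence is uniform on the bidisc. Also $s_*\ge r_0^2$.

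**Step 2: the lower bound.** Fix $s'<s_*$, and choose $\tau_0$ with $e^{-\sigma_1\tau_0}\sqrt{s'}<r_0/2$. For $|w_\pm|\le\sqrt{s'}$, the solution of Eq. (11) given by Eq. (12) is uniformly bounded on $0\le\tau\le\tau_0$.

By Step 1, the solution $X(e^{\Lambda t}\xi)$, written in the variables of Eq. (11), is within $o(1)$ of it at $\tau=\tau_0$. Gronwall's inequality continues the exact solution back to $\tau=0$. Thus
$$\Phi^{-\tau_0/\varepsilon}\big(X(e^{\Lambda\tau_0/\varepsilon}\xi)\big)$$
extends $X$ holomorphically to this bidisc. Hence $\liminf R^2/\varepsilon\ge s_*$.

**Step 3: reduction to the invariants.** Suppose $R^2>\varepsilon s'$ along a sequence $\varepsilon\to0$, and fix $s''$ with $r_0^2<s''<s'$. We show that $s_*\ge s''$. Each estimate in this step shrinks the bidisc by a fixed factor, chosen so that all of them hold for $|w_\pm|\le\sqrt{s''}$.

Lemma 1 gives $X=O(1)$, because complex time discs of a fixed radius remain in the larger bidisc. Step 1 and the three-circles theorem improve this to $|X|\le\varepsilon^\kappa$, with $\kappa>0$ independent of $N$. So $z=T^{-1}\circ X$ is holomorphic there, and
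$$\mathcal Dz=Z(z)+O(\varepsilon^{\kappa(N+1)}).$$

Let $\hat z$ be the equivariant part of $z$, obtained by averaging over the rotations. The difference $z-\hat z$ is bounded, and it is $O(\varepsilon^{(N-1)/2})$ on the small bidisc. For large $N$, the three-circles theorem gives $z-\hat z=O(\varepsilon^3)$. Averaging the equation now yields
$$\mathcal D\hat z=Z(\hat z)+O(\varepsilon^3).$$

The invariants $J_1,J_2,P,Q$ of $a=\hat z/\sqrt\varepsilon$ are holomorphic functions of $s$ on $|s|\le s''$. Put
$$\mu=|J_1|+|J_2|+|P|^{1/2}+|Q|^{1/2},$$
and note that $\varepsilon\mu\to0$ uniformly. The field $Z^0$ has the first integrals
$$E=J_1+9J_2,\qquad H=\varepsilon^{-2}\big(\mathcal H(\hat z)-2\omega_1^2\varepsilon E\big)=H_0+O(\varepsilon\mu^3),$$
where $H_0=h(J_1,J_2)+6\omega_1\gamma(P+Q)$ and $h$ is a real quadratic form.

On functions of $s$, we have $\mathcal D=2\operatorname{Re}\lambda_1\,\partial$ with $\partial=s\,d/ds$. Only $\varepsilon Z^1$ and the remainder change $E$ and $H$. The leading conservative term in $dJ_2/d\tau$ is $i\gamma(P-Q)$. Therefore
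$$\begin{gathered}
|\partial E|\le C(\mu+1),\qquad |\partial H|\le C(\mu^2+1),\\
|P-Q|\le C\big(|\partial J_2|+\mu+\varepsilon\mu^3+1\big).
\end{gathered}\tag{14}$$

On the variety $PQ=J_1^3J_2$, the functions $E$, $H_0$ and $P-Q$ vanish together only at the origin. Indeed, their vanishing gives $J_1=-9J_2$ and $P^2=-729J_2^4$, and then
$$\big(h(-9,1)^2+729(12\omega_1\gamma)^2\big)J_2^4=0.$$
Weighted homogeneity and compactness imply $\mu^2\le C(|E|^2+|H_0|+|P-Q|)$. Using Eq. (14) and absorbing the lower-order terms, we obtain
$$\mu^2\le C\big(|E|^2+|H|+|\partial J_2|+1\big).\tag{15}$$

**Step 4: the upper bound.** Let $\bar\mu(\ell)$ be the maximum of $\mu$ on $|s|\le r_0^2e^\ell$, for $0\le\ell\le\ell_1:=\log(s''/r_0^2)$. Step 1 bounds $\bar\mu(0)$.

Integrate the first two inequalities of Eq. (14) along rays, and estimate $\partial J_2$ by Cauchy's inequality in $\log s$. Eq. (15) becomes
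$$\bar\mu(\ell)^2\le C\Big(1+\ell+\int_0^\ell\bar\mu^2+\frac{\bar\mu(\ell+d)}d\Big),\qquad 0<d\le\ell_1-\ell.$$

Put $\delta(\ell)=\min(1,\ell_1-\ell)$. For $K\ge1$, let $m=\sup_\ell\delta(\ell)e^{-K\ell}\bar\mu(\ell)$, which is finite. The function $\delta$ is nonincreasing, and $\delta(\ell+\delta(\ell)/2)\ge\delta(\ell)/2$. Taking $d=\delta(\ell)/2$ therefore gives
$$m^2\le C\Big(1+\frac{m^2}{2K}+4e^{K/2}m\Big).$$
Choose $K\ge C$. Then $m$ is bounded independently of $\varepsilon$, and
$$\bar\mu(\ell)\le C'e^{K\ell}/\delta(\ell).\tag{16}$$

By Vitali's theorem and Step 1, the invariants of the solution of Eq. (12) are holomorphic in $|s|<s''$.

Direct differentiation in Eq. (11) shows that each of the pairs $(a_1,a_{-1}^2a_2)$ and $(a_2,a_1^3)$ solves a linear system whose coefficients are polynomials in $J_1,J_2$. As systems in $s$, these can be singular in the disc only at $s=0$, where our solution is holomorphic. Thus $\chi_1$ and $\chi_2$ extend to $|s|<s''$. Letting $s''\to s'$ proves $\limsup R^2/\varepsilon\le s_*$.

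**Step 5: finiteness.** Suppose $s_*=\infty$. The invariants of the solution of Eq. (12) are then entire. They satisfy Eqs. (14) and (15) with $\varepsilon=0$ and $H=H_0$. Hence Eq. (16) holds with constants independent of $\ell_1$, and $J_1,J_2$ are polynomials in $s$.

For real $s>0$, both are nonnegative, and Eq. (11) gives
$$\partial E=J_1+9(\sigma_2/\sigma_1)J_2\le d_0E,\qquad d_0=\max(1,\sigma_2/\sigma_1).$$
Their degrees are therefore at most $d_0$.

However, $J_2=|\chi_2(0)|^2s^3+\cdots$, and $\chi_2(0)\ne0$ because $\gamma\ne0$. This is a contradiction if $\sigma_2<3\sigma_1$. In general, Appendix A shows that $J_1$ or $J_2$ has a nonzero coefficient of degree greater than $d_0$ for all but finitely many $\Delta$. ∎

## 7 Results for Duffing oscillators

### 7.1 A single oscillator

For $\ddot q+2\varepsilon\dot q+q+\alpha q^3=0$, the displacement component of Eq. (6) solves $(w\,d/dw)^2q=q+\alpha q^3$. Its solution is
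$$q=\frac{w}{1-\alpha w^2/8}.$$
Hence $\rho_1^2=8/|\alpha|$ and $b=3|\alpha|/2$. Eq. (8) gives the formula stated in Sec. 1.

### 7.2 Two coupled oscillators

With mass ratio $m_r$ and damping parameter $\varepsilon$, the system of [3] is
$$\begin{aligned}
&\ddot x_1+\omega_0^2x_1+m_r\big[\varepsilon(2\dot x_1-\dot x_2)+\delta(x_1-x_2)+\alpha_1x_1^3+\alpha_2(x_1-x_2)^3\big]=0,\\
&\ddot x_2+\varepsilon(\dot x_2-\dot x_1)+\delta(x_2-x_1)+\alpha_2(x_2-x_1)^3=0.
\end{aligned}$$
Take $\delta,\alpha_1,\alpha_2>0$. In mass-normalized modal coordinates, write $x_1=c\cdot q$ and $x_1-x_2=d\cdot q$. Then
$$V=\frac{m_r}4\big(\alpha_1(c\cdot q)^4+\alpha_2(d\cdot q)^4\big),\qquad \sigma_j=\frac{m_r}2(c_j^2+d_j^2).$$
Eq. (2) holds because $c$ and $d$ are independent.

For all but countably many $\delta$, the frequency ratio is irrational. Theorem 1 then gives, on the $j$th NNM,
$$R^2\sim\frac{\omega_j(c_j^2+d_j^2)}{3(\alpha_1c_j^4+\alpha_2d_j^4)}\;\varepsilon\log\frac1\varepsilon.$$
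At $\omega_2=3\omega_1$, Theorem 2 applies under Eq. (13) whenever $\alpha_1c_1^3c_2+\alpha_2d_1^3d_2\ne0$.

These results also correct the recursion in Sec. 6.1 of [3], which sets all mixed Koopman modes to zero. Expanding the cubic force produces the monomial $\xi_j^2\xi_{-j}$, whose denominator along $v_j$ is $2\operatorname{Re}\lambda_j$. Its Koopman mode is
$$-\frac{iB_{jj}}{2\varepsilon\sigma_j}\,v_j+O(1),$$
which dominates the unmixed cubic modes. Without resonance, the unmixed modes tend to the coefficients of $Y_j$, whose radius $\rho_j$ is of order one. It is the mixed modes that make $R$ tend to zero.

The numerical study in [3] associates resonance with smaller errors. It measures resonance by the agreement of instantaneous frequencies and uses the unmixed truncation. Theorem 2 concerns commensurate modal frequencies and the complete series, for which resonance reduces the domain.

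## 8 Conclusions

The domain of the Koopman mode expansion has been determined in the limit of weak damping.

(a) For rationally independent frequencies and $b>0$, the squared radius is asymptotic to $\varepsilon\log(1/\varepsilon)/b$. The rescaled domain of the full expansion tends to an explicit polytope.

(b) On an NNM, and whenever a single mode attains the maximum $b$, the squared radius is known with error $o(\varepsilon)$. The constant inside the Lambert function is set by a complex singularity of the undamped system.

(c) At a $1{:}3$ resonance, $R^2/\varepsilon$ tends to the radius $s_*$ of an averaged problem. This limit is finite, except possibly for finitely many detunings when $\sigma_2\ge3\sigma_1$.

The results are asymptotic and give no explicit threshold for $\varepsilon$. Other rational frequency ratios, and the essentially nonlinear limit $\delta\to0$, are not covered.

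## Appendix A. The invariants are not polynomials for generic detuning

Put
$$s=\Delta x,\qquad J_l=\Delta j_l,\qquad P+Q=2\Delta^2p,\qquad P-Q=\Delta d.$$
Let $\sigma=3\sigma_1+\sigma_2$, $\nu_l=3B_{1l}-B_{2l}$ and $\nu=\nu_1j_1+\nu_2j_2$. With a dot denoting $-2\sigma_1x\,d/dx$, Eq. (11) and the relation $PQ=J_1^3J_2$ give
$$\begin{aligned}
\dot j_1+2\sigma_1j_1&=-9i\gamma d,\\
2(\dot p+\sigma p)&=i(\nu-1)d,\\
\Delta^{-2}(\dot d+\sigma d)&=2i\big[(\nu-1)p+\gamma(27j_1^2j_2-j_1^3)\big],\\
j_1^3j_2&=p^2-d^2/(4\Delta^2).
\end{aligned}$$
Here $j_1=x+O(x^2)$, and $j_2,p,d$ are $O(x^3)$.

At order $x^k$, the middle two equations determine the coefficients of $p$ and $d$ from lower-order ones. Their determinant has a nonzero limit as $\Delta\to\infty$. The first and last equations then determine the coefficients of $j_1$ and $j_2$. By induction, every coefficient converges as $\Delta\to\infty$. The limiting series satisfy
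$$p^2=j_1^3j_2,\qquad (\nu-1)p+\gamma(27j_1^2j_2-j_1^3)=0.$$

Suppose the limiting $j_1$ and $j_2$ are polynomials. Then $y=p/j_1^2=-\gamma x+\cdots$ is a nonconstant rational function. We have $j_2=y^2j_1$ and
$$j_1\Pi(y)=y,\qquad \Pi(y)=\nu_2y^3+27\gamma y^2+\nu_1y-\gamma.$$
The roots of $\Pi$ are nonzero, so $y$ cannot equal a root at finite $x$. A nonconstant rational function takes every value, so every root equals $y(\infty)$.

Thus the real quadratic or cubic $\Pi$ has a single distinct root, which is real and nonzero. Its quadratic and constant coefficients must then have the same sign. They are $27\gamma$ and $-\gamma$, a contradiction.

Some coefficient of $j_1$ or $j_2$ of degree greater than $d_0$ therefore has a nonzero limit. By Eq. (12), the corresponding coefficient of $J_1$ or $J_2$ is a rational function of $\Delta$. It is not identically zero, so it has finitely many zeros. ∎
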